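# Complete and Robust Test Suites for Effectful Word and Tree Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test suite is complete for a class of black-box implementations if every member of the class that passes it behaves like the specification on all inputs. Kocsis, Koenders, Moerman and Rot recently proved that the W-method is complete for automata with effects in a commutative monad. Their theorem excludes nondeterministic and weighted tree automata, uses the same distinguishing inputs in every state, gives no guarantee in terms of the size of the implementation, and needs exact outputs.

We prove a completeness theorem that contains theirs and holds for an arbitrary monad on an arbitrary category. It covers effectful tree automata and gives effectful versions of the Wp- and HSI-methods. We derive test suites for implementations of bounded size, with matching lower bounds for weighted tree automata. For probabilistic automata with $k$ extra states, we show that an error $\tau$ on the W-suite implies an error $O(L^{k+1}\tau)$ on all words of length $L$. The exponent $k+1$ is optimal for finite test suites.

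## 1 Introduction

The *W-method* of Vasilevskii [25] and Chow [5] reduces equivalence with a known deterministic automaton to finitely many tests. Each test reaches a state of the specification, continues with at most $k+1$ arbitrary letters, and ends with a word that distinguishes states. An implementation with at most $k$ extra states that passes these tests is equivalent to the specification. Such guarantees matter in *active automata learning* [1], where equivalence queries have to be answered by testing.

Kocsis and Rot [17] generalised the W-method to monoidal closed categories. Kocsis, Koenders, Moerman and Rot [16] extended it to *effectful automata*, whose transitions have effects in a monad. Their main theorem [16, Theorem 5.7] gives completeness for those implementations whose reachable states are algebraic combinations of states within $k$ steps of a state cover. It assumes a complete and cocomplete symmetric monoidal closed category, a commutative monad, a compatible strength on the transition functor, conditions on colimits, and an observable specification.

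That paper leaves four problems open: tree automata, approximate outputs of probabilistic automata, state-dependent methods such as Wp [6] and HSI [18], and specifications that are not observable. We address all four, with the following results.

- **A stronger completeness theorem.** Theorem 3.6 needs only a distributive law and one free algebra, and it lets the tests depend on the state. It implies the theorem of [16]. Over sets, it applies to word automata for every monad and to tree automata for every commutative monad, without observability (Theorem 4.3). For NFAs it can give linear test suites where [16] gives quadratic ones, for the same fault domain (Example 5.1).
- **Completeness in terms of size.** Theorem 4.4 extends the classical guarantee about $k$ extra states to all these monads, measuring size by chains of subalgebras. For weighted tree automata of rank $n$ and arity $m$, it needs $O(n^{(m-1)(k+1)+2})$ tests, which is optimal (Theorem 5.3). For NFAs, a guarantee in terms of the number of states can require exponentially many tests even when $k=0$ (Proposition 5.2).
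- **Completeness under errors.** For probabilistic automata with $k$ extra states, the error on words of length $L$ is at most $O(L^{k+1})$ times the error on the W-suite (Theorem 5.5). No finite test suite achieves a smaller exponent in general (Proposition 5.7).

Section 2 introduces our automata, and Section 3 gives the general theorem. Section 4 specialises it to words and trees, and Section 5 contains the applications. Sections 6 and 7 discuss related work and remaining questions. Proofs are in the appendices. We use only basic facts about monads and their algebras.

## 2 Automata in categories

**Assumption 2.1.** We fix a category $\mathcal C$, a monad $(T,\mu,\eta)$ and an endofunctor $F$ on $\mathcal C$, and a distributive law $\gamma\colon FT\to TF$ of the functor over the monad. We also fix a $T$-algebra $O$ of outputs and an object $I$ that has a free $F$-algebra $\zeta\colon FF^*I\to F^*I$, with unit $\iota\colon I\to F^*I$.

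We write composition as juxtaposition. For a $T$-algebra $(Q,q)$ and a map $f\colon X\to Q$, let $f^\#=q\,Tf$. If $e$ is a $T$-homomorphism, then $ef^\#=(ef)^\#$.

**Definition 2.2.** An *automaton* $\mathcal A$ consists of a $T$-algebra $(Q,q)$, maps $\delta\colon FQ\to Q$ and $i\colon I\to Q$, and a $T$-homomorphism $o\colon Q\to O$, such that
$$\delta\,Fq=q\,T\delta\,\gamma_Q.\tag{1}$$
Its *reachability map* $r_{\mathcal A}\colon F^*I\to Q$ is the $F$-homomorphism extending $i$. Its *behaviour* is $B_{\mathcal A}=o\,r_{\mathcal A}$.

Condition (1) is due to Arbib and Manes [2].

**Example 2.3.** An effectful automaton is usually presented by maps $\delta_0\colon FX\to TX$, $i\colon I\to TX$ and $o_0\colon X\to O$. We identify it with its determinisation, which has carrier $(TX,\mu_X)$, transition map $\delta_0^\#\gamma_X$ and output $o_0^\#$. Its *number of states* is $|X|$.

**Example 2.4.** Let $\mathcal C=\mathbf{Set}$ and $I=\emptyset$. For a finite ranked alphabet $\Sigma$, let $FX=\coprod_{f\in\Sigma}X^{\operatorname{ar}f}$. Then $F^*I$ is the set of finite trees.

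Suppose that $T$ is commutative or that all arities are at most one. There are canonical maps $(TX)^j\to T(X^j)$: the unit for $j=0$, the identity for $j=1$, and the iterated double strength otherwise. These define $\gamma$ (see [9]). Substituting units for all but one argument in (1) shows that each operation $f\colon Q^j\to Q$ is a $T$-homomorphism in each argument separately.

This covers nondeterministic tree automata and weighted tree automata over commutative semirings. Words are trees over one constant $\epsilon$ and unary letters; in that case we write $\Sigma$ for the set of letters. For words, the monad is arbitrary, so we also cover alternating automata, transducers, and noncommutative weights.

## 3 Harmonised W-method

Fix a specification automaton $\mathcal S$.

**Definition 3.1.** A *test suite* is a family of morphisms with codomain $F^*I$. An automaton $\mathcal M$ *passes* it if $B_{\mathcal M}t=B_{\mathcal S}t$ for every member $t$. The suite is *complete* for a class of automata, called the *fault domain*, if every $\mathcal M$ in the class that passes satisfies $B_{\mathcal M}=B_{\mathcal S}$.

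For the rest of this section, fix a morphism $c\colon C\to F^*I$ through which $\iota$ factors. Its one-step extension is $c^+=\zeta\,Fc\colon FC\to F^*I$.

**Definition 3.2.** A *witness* for $\mathcal A$ is a map $d\colon FC\to TC$ with
$$(r_{\mathcal A}c)^\#d=r_{\mathcal A}c^+.$$
We say that $c$ *covers* $\mathcal A$ if a witness exists. The fault domain $\mathcal U_c$ consists of the automata covered by $c$.

These are the effectful state covers of [16]. A witness expresses each successor of a state reached by $c$ as a combination of states reached by $c$. Together with the outputs on $c$, it determines the behaviour.

**Lemma 3.3.** *If $\mathcal A$ and $\mathcal A'$ have a common witness and $B_{\mathcal A}c=B_{\mathcal A'}c$, then $B_{\mathcal A}=B_{\mathcal A'}$.*

Beyond checking $c$, a test suite therefore only has to exclude witnesses that are wrong for $\mathcal S$. For this we need observations that respect the effects. They need not come from an internal hom.

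**Definition 3.4.** An *experiment* $e$ consists of a $T$-algebra $Z$, a $T$-homomorphism $e_{\mathcal A}\colon Q_{\mathcal A}\to Z$ for each automaton $\mathcal A$, and a morphism $a\cdot e$ into $F^*I$ for each morphism $a$ into $F^*I$. We require
$$B_{\mathcal A}(a\cdot e)=B_{\mathcal A'}(a\cdot e)\quad\Longrightarrow\quad e_{\mathcal A}r_{\mathcal A}a=e_{\mathcal A'}r_{\mathcal A'}a.$$

For words, one may think of $e$ as reading a suffix and of $a\cdot e$ as concatenation. We also allow experiments that are defined only on a class of automata containing $\mathcal S$. Fault domains are then restricted to that class.

**Definition 3.5.** A *probe* is a triple $(u,x,e)$ with $u\colon U\to C$, $x\colon X\to FC$ and $e$ an experiment. Its *tests* are $(cu)\cdot e$ and $(c^+x)\cdot e$. It *refutes* $d\colon FC\to TC$ if $dx$ factors through $Tu$ and
$$e_{\mathcal S}(r_{\mathcal S}c)^\#dx\ne e_{\mathcal S}r_{\mathcal S}c^+x.$$
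A family of probes is *harmonised* if every $d$ that is not a witness for $\mathcal S$ is refuted by some member.

The factorisation through $Tu$ says that the experiment is applied to every input occurring in the combination $dx$. Whether a family is harmonised depends only on the specification.

**Theorem 3.6.** *The test suite consisting of $c$ and the tests of a harmonised family of probes is complete for $\mathcal U_c$.*

If $e_{\mathcal S}$ is monic, then the single probe $(1_C,1_{FC},e)$ is harmonised. This special case is the W-method.

**Corollary 3.7.** *If $e$ is an experiment with $e_{\mathcal S}$ monic, then $\{c,\ c\cdot e,\ c^+\cdot e\}$ is complete for $\mathcal U_c$.*

Appendix A derives [16, Theorem 5.7] from this corollary.

## 4 Test suites for word and tree automata

From now on we work in the setting of Example 2.4, where a test suite is a set of trees. A *context* is a tree with exactly one hole $\square$, and $w[t]$ is the result of filling the hole of $w$ with $t$. For words, contexts are suffixes. For a set $D$ of trees, let
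$$D^+=\{f(t_1,\dots,t_j)\mid f\in\Sigma\text{ of arity }j,\ t_1,\dots,t_j\in D\}.$$
We write $\mathcal U_D$ for the fault domain of the inclusion of $D$.

A context $w$ induces a $T$-homomorphism $w_Q\colon Q\to Q$ on every automaton. It thus gives an experiment $o\,w_Q$, whose tests are obtained by filling the hole.

The *row* of a tree $t$ is the function $\operatorname{row}(t)\colon w\mapsto B_{\mathcal S}(w[t])$. Let $R$ be the $T$-subalgebra of $O^{\mathrm{Contexts}}$ generated by all rows. The following is a version of the usual minimal realisation (compare [4, 12]).

**Lemma 4.1.** *The algebra $R$ carries an automaton with behaviour $B_{\mathcal S}$ and reachability map $\operatorname{row}$. On this automaton, the experiment of a context $w$ is evaluation at $w$.*

### State-dependent tests

**Definition 4.2.** Let $H$ assign a set of contexts $H_x$ to each $x\in D\cup D^+$, and put $D_w=\{u\in D\mid w\in H_u\}$. We call $H$ *harmonised* if, whenever $x\in D^+$ and $z\in TD$ satisfy $\operatorname{row}^\#(z)\ne\operatorname{row}(x)$, there is $w\in H_x$ such that

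1. $\operatorname{row}^\#(z)(w)\ne\operatorname{row}(x)(w)$, and
2. $z$ is in the image of $TD_w\to TD$.

**Theorem 4.3.** *For every specification and every harmonised $H$, the suite*
$$D\cup\{w[x]\mid x\in D\cup D^+,\ w\in H_x\}$$
*is complete for $\mathcal U_D$.*

A set of contexts *identifies* $p\in R$ if no other element of $R$ agrees with $p$ on it. A *characteriser* is a set that identifies every element of $R$. Theorem 4.3 has the following instances.

- **W-method.** Take $H_x=W$ for all $x$, where $W$ is a characteriser.
- **Wp-method.** Take $H_u=W$ for $u\in D$. For each other $x$, take a subset of $W$ that identifies $\operatorname{row}(x)$.
- **HSI-method.** For the identity monad, Definition 4.2 asks that $H_x\cap H_u$ distinguish $x\in D^+$ and $u\in D$ whenever their rows differ. Harmonised state identifiers satisfy this condition.

### Implementations of bounded size

The *length* of a $T$-algebra is the supremum of the numbers of strict inclusions in chains of subalgebras. For sets it is the cardinality, for vector spaces the dimension, and for modules the composition length. For the monad $G\times(-)$, which describes transducers with outputs in a group $G$, it is the number of orbits. For deterministic automata, weighted automata over division rings, and these transducers, the length of the carrier is therefore the number of states.

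Suppose that $R$ has finite length $n$. Let $C$ be a subtree-closed set of trees whose rows generate $R$. Let $C^{\langle j\rangle}$ be the set of trees with at most $j$ *distinct* subtrees outside $C$. For words and nonempty $C$, this is $C\Sigma^{\le j}$.

**Theorem 4.4.** *Let $W$ be a characteriser. Put $H_x=W$ for $x\in C^{\langle k\rangle}$, and for each other $x\in C^{\langle k+1\rangle}$ let $H_x\subseteq W$ identify $\operatorname{row}(x)$. Then*
$$C^{\langle k\rangle}\cup\{w[x]\mid x\in C^{\langle k+1\rangle},\ w\in H_x\}$$
*is complete for the automata whose carrier has length at most $n+k$. Moreover, $C$ can be chosen with at most $n$ elements.*

For trees, counting subtrees is much cheaper than counting height. If $\Sigma$ has a symbol of arity $m$, then $k+1$ iterations of $D\mapsto D\cup D^+$, as in [16], produce at least $|C|^{m^{k+1}}$ trees. In Theorem 5.3 the exponent is linear in $k$.

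## 5 Applications

### 5.1 Nondeterministic automata

Let $T$ be the finite powerset monad and $O=\{0,1\}$, so that rows are languages. The first example shows that Theorem 4.3 improves on [16] where both apply.

**Example 5.1.** For $\ell\ge2$, consider the language
$$\{a^ib\mid \ell\text{ divides }i\}\cup\{a^i{\star}\mid \ell\text{ does not divide }i\}$$
over $\{a,b,\star\}$. It is accepted by an $a$-cycle of length $\ell$ with one further, accepting state. This automaton is covered by $D=\{a^i\mid i<\ell\}\cup\{b\}$.

Each row of $D$ contains a word that lies in no other row of $D$. Hence $|R|=2^{\ell+1}$, and every characteriser has at least $\ell+1$ words. The set $D^+\setminus D$ has $2\ell+3$ words, none a prefix of another. Every W-suite for $D$ thus has at least $(\ell+1)(2\ell+3)$ distinct words.

Now take the characteriser $W=\{\epsilon\}\cup\{a^jb,\ a^j{\star}\mid j<\ell\}$, and use all of it after the words in $D\cup\{a^\ell\}$. This gives at most $6\ell+(2\ell+1)$ distinct tests. The other $2\ell+2$ words of $D^+$ have row $\emptyset$ or $\{\epsilon\}$. Both rows are identified by $\{\epsilon,b,\star\}$, because each $\operatorname{row}(a^i)$ contains $b$ or $\star$. The Wp-suite therefore has at most $14\ell+7$ words, and it is complete for the same fault domain $\mathcal U_D$.

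The length of a powerset algebra is exponential in the number of states. The next result shows that Theorem 4.4 would be false with the number of states in place of the length.

**Proposition 5.2.** *For each $\ell\ge2$ there is a state-minimal NFA with $2\ell$ states over three letters that has a W-suite of size $O(\ell^2)$, but for which every suite complete for the $2\ell$-state NFAs has at least $2^\ell$ words.*

### 5.2 Weighted automata

Let $T$ be the free vector space monad over a field $\mathbb K$, and let $O=\mathbb K$. The *rank* of $\mathcal S$ is $n=\dim R$. We assume $n\ge1$.

**Theorem 5.3.** *Fix $k$ and a ranked alphabet of maximal arity $m\ge1$.*

1. *Every specification of rank $n$ has a suite of $O(n^{(m-1)(k+1)+2})$ trees that is complete for all weighted tree automata with at most $n+k$ states.*
2. *Suppose the alphabet contains a constant, two unary symbols, and a further symbol of arity $m$. For every even $n$, there is a specification of rank $n$ for which each such suite has at least $(n/2)^{(m-1)(k+1)+2}$ trees.*

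The upper bound also applies to weights in $\mathbb N$ or $\mathbb Z$, with the rank taken over $\mathbb Q$. The lower bound uses only the weights $0$ and $1$.

For the fault domains $\mathcal U_D$, we can determine the optimum exactly, for every specification.

**Theorem 5.4.** *Let $\mathbb K$ be algebraically closed, and let $D$ be a finite subtree-closed set whose rows span $R$. The smallest suite complete for $\mathcal U_D$ has exactly*
$$|D|+n\,|D^+\setminus D|$$
*trees, and a W-suite attains this size.*

For instance, the weighted example in [16, Section 6.2] has $n=|D|=4$ and $|D^+\setminus D|=5$. Its 24-word suite is therefore optimal when complex weights are allowed.

### 5.3 Probabilistic automata

A probabilistic word automaton has an initial distribution $\alpha$, stochastic matrices $M_a$, and an output vector $\beta$ with entries in $[0,1]$. Its behaviour is $B(v)=\alpha M_v\beta$. This is the instance where $T$ is the distribution monad and $O=[0,1]$.

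Two difficulties arise. First, finite covers need not exist: if $a^j$ reaches the distribution $(2^{-j},1-2^{-j})$, then no reachable distribution is a convex combination of earlier ones. Second, outputs can only be estimated. The next theorem handles both.

Let $n\ge1$ be the real rank of the matrix $(B_{\mathcal S}(uw))_{u,w\in\Sigma^*}$. Choose sets $C$ and $W$ of $n$ words each, both containing $\epsilon$, such that $G=(B_{\mathcal S}(uw))_{u\in C,w\in W}$ is invertible. This is possible because the row and column of $\epsilon$ are nonzero. Let $\kappa$ be the sum of the absolute values of the entries of $G^{-1}$.

**Theorem 5.5.** *Let $\mathcal M$ be a probabilistic automaton with $|B_{\mathcal M}-B_{\mathcal S}|\le\tau$ on $C\Sigma^{\le k+1}W$, and let $v$ be a word of length $L\ge1$.*

1. *If $C\Sigma^{\le k}$ covers $\mathcal M$ for the distribution monad, then*
$$|B_{\mathcal M}(v)-B_{\mathcal S}(v)|\le(2L+1)\kappa\tau.$$
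2. *If $\mathcal M$ has at most $n+k$ states, then*
$$|B_{\mathcal M}(v)-B_{\mathcal S}(v)|\le\kappa^2(22L)^{k+1}\tau.$$

Part 2 assumes nothing about the implementation except its size. In particular, the extra states may be reached with arbitrarily small probability. The main ingredient is the following quantitative form of the fact that a subspace of codimension $k$ generates an invariant subspace within $k$ steps.

**Lemma 5.6.** *Let $V$ be a finite-dimensional real normed space, acted on from the right by finitely many linear maps $A_a$ of norm at most one. Let $U\subseteq V$ be a subspace of codimension at most $k$, and put*
$$K_j=\operatorname{conv}\{yA_v\mid y\in U,\ \|y\|\le1,\ |v|\le j\}.$$
*Then $K_L\subseteq(22L)^kK_k$ for every $L\ge1$.*

The dependence on $L$ in part 2 cannot be improved by choosing other tests.

**Proposition 5.7.** *There is a two-state specification of rank two with the following property. For all $k\ge0$, $J\ge1$ and $L>k$, there are $\tau>0$ and an implementation with $2+k$ states whose error is at most $\tau$ on all words of length at most $J$, and at least*
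$$\frac12\left(\frac{L}{(k+1)J}\right)^{k+1}\tau$$
*on some word of length $L$.*

Theorem 5.5 gives a test that uses only samples. Let $X=C\Sigma^{\le k+1}W$, let $L\ge1$ and $\xi,\pi\in(0,1)$, and put $\tau=\xi/(\kappa^2(22L)^{k+1})$. Run each word in $X$ independently $\lceil2\tau^{-2}\ln(2|X|/\pi)\rceil$ times. Accept if every observed acceptance frequency is within $\tau/2$ of its specified value.

**Corollary 5.8.** *This test accepts an equivalent implementation with probability at least $1-\pi$. With the same probability, it rejects any given implementation with at most $n+k$ states whose error exceeds $\xi$ on some word of length at most $L$.*

## 6 Related work

The closest work is [16], from which we take effectful covers and their fault domains. Lemma 3.3 is a form of the bisimulation argument used in [20, 17, 16]. The use of contexts, as in [10], and of general observation maps, as in the wrappers of [11], is suggested in [16] as future work. The testing theorem of [11] is also categorical, but it assumes observable implementations that are no larger than the specification.

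For deterministic Mealy machines, Vaandrager and Melse [24] proved that the Wp- and HSI-methods are complete for fault domains defined by covers. Theorem 4.3 is an effectful counterpart that also covers trees. For deterministic word automata, Theorem 4.4 is classical [25, 5, 6]. For weighted word automata over fields, its W-method case follows from [17] and a standard rank argument, as in [21]. The passage from size to covers is explicitly left outside the general framework of [17].

Subtree-closed sets and shared subtrees were used for equivalence checking and learning by Seidl [22] and by Marušić and Worrell [19]. Worst-case query lower bounds for learning weighted automata appear in [3, 19]. Theorem 5.4 instead gives the exact number of tests for each known specification. De la Higuera [14] showed that NFAs lack polynomial characteristic samples. Proposition 5.2 is a related obstruction, in which the specification is minimal and the implementation is no larger.

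Perturbation bounds based on an invertible Hankel block are familiar from spectral learning [15]. The telescoping step in the proof of Theorem 5.5 is of this kind, and it essentially suffices when $k=0$. For one letter, Lemma 5.6 resembles classical estimates for power sums [23]. We know of no earlier version for several noncommuting maps, or of Theorem 5.5 with extra states. Gerhold and Stoelinga [7] develop statistical testing for probabilistic ioco. Hierons and Mousavi [13] give complete suites with approximate outputs for machines whose transitions are deterministic.

## 7 Conclusion

Completeness of the effectful W-method follows from a distributive law and observations that respect the effects. This formulation extends to tree automata, noncommutative effects on words, and state-dependent tests. We also obtained guarantees in terms of size and under measurement errors, with optimal exponents for weighted and probabilistic automata.

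**Future work.** Our size theorem is proved over sets, and our error bound for words. It would be interesting to extend the former to nominal sets and to find the optimal error exponent for probabilistic tree automata. We also do not know the optimal number of samples in Corollary 5.8 when the tests may depend on $L$.

## A Proof of Theorem 3.6

**Proof of Lemma 3.3.** Let $d$ be the common witness, and write $\iota=c\,i_C$. Give $TC$ the $F$-algebra structure $\mu_C\,Td\,\gamma_C$. Let $\varphi\colon F^*I\to TC$ be the $F$-homomorphism extending $\eta_Ci_C$. This map does not depend on the automaton.

Put $g=r_{\mathcal A}c$. The witness equation says $g^\#d=\delta\,Fg$. By naturality of $\gamma$ and (1),
$$g^\#\mu_C\,Td\,\gamma_C=q\,T(g^\#d)\,\gamma_C=q\,T\delta\,\gamma_Q\,FTg=\delta\,Fq\,FTg=\delta\,F(g^\#).$$
So $g^\#$ is an $F$-homomorphism. Also $g^\#\eta_Ci_C=i$, and freeness gives $r_{\mathcal A}=g^\#\varphi$. Hence
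$$B_{\mathcal A}=(B_{\mathcal A}c)^\#\varphi.$$
The same formula holds for $\mathcal A'$. ∎

**Proof of Theorem 3.6.** Let $\mathcal M\in\mathcal U_c$ pass the suite, and let $d$ be a witness for $\mathcal M$. Suppose that $d$ is not a witness for $\mathcal S$. Then some probe $(u,x,e)$ refutes it. Write $dx=Tu\,z$. For both $\mathcal A=\mathcal S$ and $\mathcal A=\mathcal M$, we have
$$e_{\mathcal A}(r_{\mathcal A}c)^\#dx=(e_{\mathcal A}r_{\mathcal A}cu)^\#z.$$
The two right-hand sides agree because $\mathcal M$ passes $(cu)\cdot e$. Using the witness equation for $\mathcal M$ and then the test $(c^+x)\cdot e$, we obtain
$$e_{\mathcal S}(r_{\mathcal S}c)^\#dx=e_{\mathcal M}(r_{\mathcal M}c)^\#dx=e_{\mathcal M}r_{\mathcal M}c^+x=e_{\mathcal S}r_{\mathcal S}c^+x.$$
This contradicts the choice of the probe. So $d$ is a common witness. Since $\mathcal M$ passes $c$, Lemma 3.3 applies. ∎

**Derivation of [16, Theorem 5.7].** That theorem concerns an observable automaton $\mathcal S$ in the Eilenberg–Moore category, with an effectful state cover $c$ and an effectful state characteriser $w$. Writing $c^\uparrow=[c,c^+]$, it states that the suite freely generated by $c^{\uparrow k+1}\cdot w$ is complete for the automata covered by $c^{\uparrow k}$. The following facts from [16] translate its terminology into ours.

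- The underlying automata in $\mathcal C$ satisfy (1) (Lemma I.1). The Eilenberg–Moore behaviours are, up to isomorphism, the free extensions of the underlying ones (Proposition 4.17). Equivalence and passing can therefore be checked in $\mathcal C$.
- Let $\ell_{\mathcal A}$ be the observability map of an underlying automaton, and put $e_{\mathcal A}=[w,1]\,\ell_{\mathcal A}$. Up to isomorphisms independent of $\mathcal A$, the map $\ell_{\mathcal A}$ is the Eilenberg–Moore observability map and $e_{\mathcal A}$ is a $T$-homomorphism (proof of Proposition J.2).
- The map $e_{\mathcal A}r_{\mathcal A}a$ is the currying of $B_{\mathcal A}(a\cdot w)$ (by Proposition D.3).
- Every $a$ factors through $a^\uparrow\cdot w$ (proof of Lemma D.4).

Thus $e$ is an experiment on the class of underlying automata, with $a\cdot e=a\cdot w$. The forgetful functor preserves monomorphisms, so observability makes $\ell_{\mathcal S}$ monic. By the definition of a state characteriser, any pair equalised by $e_{\mathcal S}$ is equalised by $\ell_{\mathcal S}$. Hence $e_{\mathcal S}$ is monic too.

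For $a=c^{\uparrow k}$, all of $a$, $a\cdot w$ and $a^+\cdot w$ factor through $a^\uparrow\cdot w$. Corollary 3.7, applied to $a$, gives the theorem. ∎

## B Proofs of Theorems 4.3 and 4.4

**Proof of Lemma 4.1.** Let $P\subseteq Q_{\mathcal S}$ be the $T$-subalgebra generated by the reachable states. We use the following principle twice. Suppose that a subset of $P^j$ contains all tuples of reachable states, and that fixing all coordinates but one always leaves a subalgebra of $P$. Then the subset is $P^j$, as one sees by treating one coordinate at a time.

The operations are homomorphisms in each argument and preserve reachability. By the principle, $P$ is closed under them. It inherits (1) from $Q_{\mathcal S}$.

Define a $T$-homomorphism $h\colon P\to O^{\mathrm{Contexts}}$ by $h(p)(w)=o(w_Q(p))$. Its image is $R$. Suppose $h(p)=h(p')$. Then
$$h(f(\dots,p,\dots))=h(f(\dots,p',\dots))$$
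whenever the other arguments are reachable, because they can be absorbed into the context. By the principle, the equation holds for all other arguments in $P$. Changing one argument at a time shows that the operations descend to $R$.

Functors on sets preserve surjections, so $FTP\to FTR$ is surjective and (1) also descends. Take evaluation at $\square$ as the output on $R$. Then $h$ preserves all the structure, which gives the claims. ∎

**Proof of Theorem 4.3.** Replace $\mathcal S$ by the automaton of Lemma 4.1, and identify $FD$ with $D^+$. For each $x\in D^+$ and $w\in H_x$, take the probe
$$(D_w\hookrightarrow D,\ \{x\}\hookrightarrow D^+,\ w).$$
Its tests belong to the given suite. If $d$ is not a witness, then $\operatorname{row}^\#(d(x))\ne\operatorname{row}(x)$ for some $x$. Definition 4.2 supplies a probe refuting $d$. So the family is harmonised, and Theorem 3.6 applies. ∎

**Proof of Theorem 4.4.** Let $\mathcal M$ have length at most $n+k$ and pass the suite. For a set $D$ of trees, let $P(D)$ be the subalgebra generated by $r_{\mathcal M}(D)$. This is the image of $r_{\mathcal M}^\#$ on $TD$.

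The experiments in $W$ give a homomorphism $Q_{\mathcal M}\to O^W$. Since $\mathcal M$ passes $w[u]$ for $w\in W$ and $u\in C$, this homomorphism maps $P(C)$ onto $R|_W\cong R$. Taking preimages gives a chain of $n$ strict inclusions inside $P(C)$.

Start with $D=C$. While some $x\in D^+$ has $r_{\mathcal M}(x)\notin P(D)$, add one such $x$ to $D$. Each step keeps $D$ subtree-closed and strictly enlarges $P(D)$. There are therefore at most $k$ steps.

At the end, $D$ covers $\mathcal M$, and we have $D\subseteq C^{\langle k\rangle}$ and $D^+\subseteq C^{\langle k+1\rangle}$. The suite thus contains a Wp-suite for $D$. Theorem 4.3 gives $B_{\mathcal M}=B_{\mathcal S}$.

For the last claim, run the same procedure on the automaton $R$, starting from $\emptyset$. It stops with a subtree-closed cover $C$ of size at most $n$. By the proof of Lemma 3.3, the reachability map factors through $\operatorname{row}^\#\colon TC\to R$. So the rows of $C$ generate $R$. ∎

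## C Proof of Proposition 5.2

Let $\mathcal L$ consist of the words of length $\ell$ over $\{a,b,\star\}$ with at most one $\star$. A partial DFA with $2\ell$ states accepts it. It records the position and, at positions $1,\dots,\ell-1$, whether $\star$ has occurred. Access words for these states form a cover, and $\{a^j,\ {\star}a^j\mid j\le\ell\}$ is a characteriser. The W-suite has size $O(\ell^2)$.

In any NFA for $\mathcal L$, each useful state is reached by words of only one length. For $0<i<\ell$, accepting runs on ${\star}a^{\ell-1}$ and $a^{\ell-1}{\star}$ are in different states after $i$ letters, since otherwise a word with two stars would be accepted. Thus $2\ell$ states are necessary.

Fix $u\in\{a,b\}^\ell$. Define an NFA with states $p_0,\dots,p_{\ell-1},q_1,\dots,q_\ell$, initial state $p_0$ and accepting state $q_\ell$. The letters $a$ and $b$ advance one step along the $p$-chain and along the $q$-chain. In addition, every letter different from $u_i$ leads from $p_{i-1}$ to $q_i$.

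This NFA has $2\ell$ states and accepts exactly $\mathcal L\setminus\{u\}$. A complete suite must therefore contain each of the $2^\ell$ words $u$. ∎

## D Proofs of Theorems 5.3 and 5.4

**Proof of Theorem 5.3.** For part 1, apply Theorem 4.4 with $|C|\le n$ and a characteriser of $n$ contexts. It remains to count $C^{\langle k+1\rangle}$.

Consider a tree with exactly $j$ distinct subtrees outside $C$, where $1\le j\le k+1$. These subtrees form a rooted directed acyclic graph with at most $mj$ argument positions. At least $j-1$ positions point to nodes of this graph. So at most $(m-1)j+1$ positions hold elements of $C$. The number of labelled graph shapes depends only on $\Sigma$ and $k$. Hence
$$|C^{\langle k+1\rangle}|=O(n^{(m-1)(k+1)+1}),$$
which proves part 1.

For part 2, let $n=2\ell$. Call the constant $\bullet$, the unary symbols $a,b$, and the further symbol $f$. Let the specification be the characteristic function of
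$$\mathcal L=\{a^\ell(\bullet),\ b^\ell(\bullet)\}.$$
It is computed by a partial deterministic automaton consisting of two chains $p_0,\dots,p_\ell$ and $q_0,\dots,q_\ell$, with $p_0=q_0$ and $p_\ell=q_\ell$. The rows of its $2\ell$ states have disjoint nonempty supports, so the rank is $n$.

Form a tree $x$ by nesting $k+1$ copies of $f$ along the first argument. Fill the remaining $(m-1)(k+1)+1$ positions with trees $a^i(\bullet)$, where $0\le i<\ell$. Also choose $0\le j<\ell$.

Add $k$ states recognising the proper subtrees of $x$ with root $f$, and add a transition sending $x$ to $q_{\ell-j}$. For $i<\ell$, the state $p_i$ is reached only by $a^i(\bullet)$. The new automaton therefore accepts exactly $\mathcal L\cup\{b^j(x)\}$, and a complete suite must contain $b^j(x)$. There are $\ell^{(m-1)(k+1)+2}$ such trees. ∎

**Proof of Theorem 5.4.** Write $\partial D=D^+\setminus D$.

*Upper bound.* Call a context $f(u_1,\dots,\square,\dots,u_j)$ with all $u_i\in D$ a *step*. Start with $W=\{\square\}$; evaluation at $\square$ is nonzero on $R$. While possible, add a context $w[g]$, with $w\in W$ and $g$ a step, whose evaluation functional on $R$ is independent of those already chosen.

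At the end, $|W|\le n$ and the span of these functionals is closed under precomposition with steps. The rows of $D$ span $R$, so by multilinearity the same holds with arbitrary trees in place of the $u_i$. The span therefore contains every evaluation functional, and $W$ is a characteriser.

For $u\in D$ and a step $g$, we have $g[u]\in D\cup\partial D$. Induction on the construction of $W$ shows that the W-suite is contained in
$$D\cup\{w[x]\mid w\in W,\ x\in\partial D\}.$$
It has at most $|D|+n|\partial D|$ elements, and it is complete by Theorem 4.3.

*Lower bound.* For parameters $y\in\mathbb K^D$ and $z_x\in\mathbb K^D$, where $x\in\partial D$, define an automaton on $\mathbb K^D$ as follows. The basis vector $\mathbf e_u$ has output $y_u$. If $x=f(u_1,\dots,u_j)\in D^+$, then $f(\mathbf e_{u_1},\dots,\mathbf e_{u_j})$ is $\mathbf e_x$ when $x\in D$, and $z_x$ otherwise. Each $u\in D$ reaches $\mathbf e_u$, so all these automata belong to $\mathcal U_D$.

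Such an automaton is equivalent to $\mathcal S$ exactly when
$$y_u=B_{\mathcal S}(u)\quad(u\in D),\qquad \sum_{u\in D}(z_x)_u\operatorname{row}(u)=\operatorname{row}(x)\quad(x\in\partial D).$$
Necessity follows by applying contexts, and sufficiency from Lemmas 3.3 and 4.1. These equations define a nonempty affine subspace of codimension $|D|+n|\partial D|$.

Passing one test is one polynomial equation in the parameters. For a complete suite, these equations cut out exactly the affine subspace above. Over an algebraically closed field, every component of a nonempty zero set of $s$ polynomials has codimension at most $s$ (Krull's height theorem; see [8, Chapter I]). The bound follows. ∎

## E Proof of Theorem 5.5 and its consequences

**Proof of Lemma 5.6.** Fix $L$ and use induction on $k$, for all spaces and maps simultaneously. The idea is to enlarge $U$ by one dimension and to shrink the unit ball outside $U$, so that the new direction is reached with bounded coefficients.

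Let $\Omega$ be the unit ball, so that $K_0=\Omega\cap U$, and put
$$\rho=\max\{\operatorname{dist}(yA_a,U)\mid y\in K_0,\ a\in\Sigma\}\le1.$$
If $\rho=0$, then $U$ is invariant and $K_L=K_0$. This covers $k=0$.

Otherwise, let $z=yA_a$ attain the maximum, let $z_0\in U$ be nearest to $z$, and put $g=z-z_0$. Since $\|z_0\|\le2$, we have
$$g\in3K_1,\qquad\|g\|=\operatorname{dist}(g,U)=\rho.$$
Define
$$\theta=\frac1{2L},\qquad s=\min(1,\rho/\theta),\qquad U'=U+\mathbb Rg,\qquad\Omega'=\operatorname{conv}(K_0\cup s\Omega).$$
Then $\Omega'$ is the unit ball of a norm, and $U'$ has codimension at most $k-1$.

*Claim 1: $\Omega'A_a\subseteq(1+2\theta)\Omega'$ for all $a$.* If $s=1$, then $\Omega'=\Omega$ and the claim is clear. Otherwise $\rho=\theta s\le\theta$. The set $s\Omega$ is invariant. For $y\in K_0$, splitting $yA_a$ into a nearest point of $U$ and a remainder gives
$$yA_a\in(1+\theta)K_0+\theta s\Omega\subseteq(1+2\theta)\Omega'.$$

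*Claim 2: $\Omega'\cap U'\subseteq(2+3/\theta)K_1$.* Since $K_0\subseteq U'$, we have
$$\Omega'\cap U'=\operatorname{conv}\bigl(K_0\cup(s\Omega\cap U')\bigr).$$
Take $y=y_0+tg\in s\Omega\cap U'$, with $y_0\in U$. Then $|t|\rho=\operatorname{dist}(y,U)\le s\le\rho/\theta$. So $|t|\le1/\theta$ and $\|y_0\|\le2s\le2$. Hence $y\in2K_0+(3/\theta)K_1$, which proves the claim.

By Claim 1, the maps $A_a/(1+2\theta)$ have norm at most one for $\Omega'$. Let $K'_j$ be the sets defined from these maps, $\Omega'$ and $U'$. Since $K_0\subseteq\Omega'\cap U'$, we have $K_L\subseteq(1+1/L)^LK'_L$. The induction hypothesis gives $K'_L\subseteq(22L)^{k-1}K'_{k-1}$. Claim 2 gives $K'_{k-1}\subseteq(2+6L)K_k$. Finally,
$$(1+1/L)^L(2+6L)\le2.72\cdot8L\le22L.\qquad∎$$

**Proof of Theorem 5.5.** Define the row vectors $s(u)=(B_{\mathcal S}(uw))_{w\in W}$ and the matrices
$$G_v=(B_{\mathcal S}(uvw))_{u\in C,\,w\in W},\qquad S_v=G^{-1}G_v.$$
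The rows of $C$ span all rows linearly. Hence $s(u)S_v=s(uv)$, and so $S_vS_{v'}=S_{vv'}$. The entries of $G_v$ lie in $[0,1]$, which gives
$$\|zS_v\|_\infty\le\|zG^{-1}\|_1\le\kappa\|z\|_\infty\tag{2}$$
for all $z$ and $v$. Taking $v=\epsilon$ shows that $\kappa\ge1$.

For the implementation, put $r(u)=\alpha M_u$, and let $N$ have the columns $M_w\beta$ for $w\in W$. The vector $\Delta(u)=r(u)N-s(u)$ has entries $B_{\mathcal M}(uw)-B_{\mathcal S}(uw)$. Thus $\|\Delta(u)\|_\infty\le\tau$ for $u\in C\Sigma^{\le k+1}$.

For a letter $a$ and a word $v'$, consider the linear map
$$\Phi_{a,v'}(y)=y(M_aN-NS_a)S_{v'}.$$
For every word $u$,
$$\Phi_{a,v'}(r(u))=\Delta(ua)S_{v'}-\Delta(u)S_{av'}.$$
By (2), this vector has maximum norm at most $2\kappa\tau$ when $u\in C\Sigma^{\le k}$. For $v=a_1\cdots a_L$, telescoping gives
$$\Delta(v)=\Delta(\epsilon)S_v+\sum_{j=1}^L\Phi_{a_j,\,a_{j+1}\cdots a_L}\bigl(r(a_1\cdots a_{j-1})\bigr).$$
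Suppose that each $r(u)$ with $|u|\le L$ is a linear combination of $r(C\Sigma^{\le k})$ whose coefficients have absolute sum at most $\Lambda$. Since $\epsilon\in W$, we obtain
$$|B_{\mathcal M}(v)-B_{\mathcal S}(v)|\le(1+2L\Lambda)\kappa\tau.\tag{3}$$

In part 1, the convex hull of $r(C\Sigma^{\le k})$ contains $\alpha$ and is invariant. We can take $\Lambda=1$.

In part 2, we may assume $\kappa\tau\le1/2$, since otherwise the claimed bound exceeds one. Let $U$ be the span of $r(C)$, and let $y=\sum_{u\in C}\lambda_ur(u)$. Then
$$yN=\lambda G+\sum_{u\in C}\lambda_u\Delta(u),\qquad\|yN\|_\infty\le\|y\|_1.$$
By (2),
$$\|\lambda\|_1\le\kappa\|\lambda G\|_\infty\le\kappa\|y\|_1+\kappa\tau\|\lambda\|_1,$$
so $\|\lambda\|_1\le2\kappa\|y\|_1$. In particular, $\dim U=n$, and $U$ has codimension at most $k$.

Stochastic matrices have norm one on row vectors with the $1$-norm, so Lemma 5.6 applies. Since $\alpha\in U$, each $r(u)$ with $|u|\le L$ lies in $K_L\subseteq(22L)^kK_k$. By the bound on $\lambda$, each element of $K_k$ is a combination of $r(C\Sigma^{\le k})$ with absolute coefficient sum at most $2\kappa$. We can therefore take $\Lambda=2\kappa(22L)^k$. The right-hand side of (3) is then at most
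$$5\kappa^2L(22L)^k\tau\le\kappa^2(22L)^{k+1}\tau.\qquad∎$$

**Proof of Proposition 5.7.** Over $\{a,b\}$, let the specification output $1$ on words containing $b$, and $0$ otherwise. It has two states and rank two.

The implementation has states $0,\dots,k+1$ and starts in $0$. State $k+1$ is absorbing with output $1$, and all other outputs are $0$. The letter $b$ always leads to $k+1$. In a state $j\le k$, the letter $a$ leads to $j+1$ with probability $p=1/(2L)$ and otherwise stays in $j$.

The two automata agree on words containing $b$. On $a^j$, the error is the probability of at least $k+1$ successes in $j$ independent trials. For $j\le J$, this is at most $\tau=(Jp)^{k+1}$. For $j=L$, it is at least
$$\binom L{k+1}p^{k+1}(1-p)^L\ge\frac12\left(\frac{Lp}{k+1}\right)^{k+1}=\frac12\left(\frac L{(k+1)J}\right)^{k+1}\tau.\qquad∎$$

**Proof of Corollary 5.8.** By Hoeffding's inequality, a frequency from $N$ independent runs differs from its mean by more than $\tau/2$ with probability at most $2\exp(-N\tau^2/2)$. By a union bound, all frequencies are within $\tau/2$ of their means with probability at least $1-\pi$.

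On this event, an equivalent implementation is accepted, and any accepted implementation has error at most $\tau$ on $X$. If it has at most $n+k$ states, Theorem 5.5 bounds its error by $\xi$ on all nonempty words of length at most $L$. The empty word belongs to $X$, and $\tau\le\xi$. ∎
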